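\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sech}{sech}
\title[The critical H\'enon equation on the sphere]{Nonradial solutions of the critical H\'enon equation for every \(\alpha>2\): a short proof on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le (2026) proved that the critical H\'enon equation \(-\Delta u=|x|^\alpha u^{(N+2+2\alpha)/(N-2)}\) has a positive nonradial finite-energy solution in \(\R^N\) for every \(N\ge3\) and \(\alpha>2\). We give a short proof of this theorem with all of its conclusions. We lift the equation to \(\Sph^N\) and minimize over a cone of \(C^1\) functions that are monotone along two rotations. These functions attain their maximum on a whole great sphere of codimension two. Averaging the Green function over that sphere gives a uniform bound, and the Arzel\`a--Ascoli theorem then produces a classical solution. No Sobolev embedding for the cone, decay estimate, or removal of singularities is needed. The energy gap and the two-term expansions at zero and infinity follow in a few more lines.
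\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the critical H\'enon equation
\begin{equation}\label{eq:henon}
 -\Delta u=|x|^\alpha u^{p},\quad u>0\quad\hbox{in }\R^N,
 \qquad p=\frac{N+2+2\alpha}{N-2},\qquad N\ge3.
\end{equation}
Power weights of this kind go back to H\'enon \cite{He}, and Ni \cite{Ni} found that they enlarge the range of exponents for which radial solutions exist in a ball. Equation \eqref{eq:henon} is invariant under the dilations \(u\mapsto\lambda^{(N-2)/2}u(\lambda\,\cdot)\) and has the radial solution
\[
 U_\alpha(x)=[(N+\alpha)(N-2)]^{1/(p-1)}(1+|x|^{\alpha+2})^{-(N-2)/(\alpha+2)}.
\]

Gladiali, Grossi, and Neves \cite{GGN} proved that nonradial solutions bifurcate from \(U_\alpha\) at the positive even integers \(\alpha\). Jiang and Xiong \cite{JX} found nonradial solutions at non-even values close to certain of these integers, and Le \cite{Le} then obtained them for all \(\alpha>2\). Our purpose is to give a simpler proof of Le's theorem.

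For \(\alpha>0\) the exponent \(p\) is Sobolev supercritical, so a variational construction needs a constraint that prevents concentration. Cones of monotone functions have served this purpose since the work of Serra and Tilli \cite{ST}. Monotonicity toward the equator was used by Boscaggin, Colasuonno, Noris, and Weth \cite{BCNW} in annuli, and related cones by Cowan and Moameni \cite{CM} in domains of double and triple revolution. Gladiali and Grossi \cite{GG} used the equatorial order for the H\'enon problem in bounded domains, below the exponent in \eqref{eq:henon}. Bonheure, Casteras, and Gladiali \cite{BCG} combined angular monotonicity with Kelvin invariance in a bifurcation problem on \(\R^N\). Le minimizes over an \(H^1\) cone on the cylinder \(\R\times\Sph^{N-1}\), defined by the equatorial order and by monotonicity along the axis.

To state the results, let \(m=(N-2)/2\). The cylindrical profile of \(u\) is \(w(t,\theta)=e^{mt}u(e^t\theta)\), and \(\vartheta=\arccos\theta_N\) is the colatitude.

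\begin{theorem}[Existence for every \(\alpha>2\); {\cite[Theorem 1.1]{Le}}]\label{thm:main}
For all \(N\ge3\) and \(\alpha>2\) there is a positive nonradial solution \(u\in C^2(\R^N)\cap D^{1,2}(\R^N)\) of \eqref{eq:henon} with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(u\) is invariant under \(O(N-1)\times O(1)\), and \(u(x)=|x|^{2-N}u(x/|x|^2)\) for \(x\ne0\). In particular \(w\) is even in \(t\).
\item \(w_t<0\) for \(t>0\), and \(w_\vartheta>0\) for \(t\in\R\) and \(0<\vartheta<\pi/2\).
\item With \(A=u(0)>0\), we have \(u(x)\to A\) as \(|x|\to0\) and \(|x|^{N-2}u(x)\to A\) as \(|x|\to\infty\), uniformly in direction.
\item \(\int_{\R^N}|\nabla u|^2=\int_{\R^N}|x|^\alpha u^{p+1}<\infty\).
\end{enumerate}
\end{theorem}

The same argument yields Le's refinement of this theorem. Write
\[
 \mathcal E_\alpha(u)=\frac12\int_{\R^N}|\nabla u|^2-\frac1{p+1}\int_{\R^N}|x|^\alpha u^{p+1}.
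\]

\begin{theorem}[Energy gap and expansions; {\cite[Theorem 1.2]{Le}}]\label{thm:expansion}
The solution constructed for Theorem~\ref{thm:main} satisfies \(\mathcal E_\alpha(u)<\mathcal E_\alpha(U_\alpha)\). For some \(B>0\), uniformly in direction,
\begin{align}
 u(x)&=A+B(|x|^2-Nx_N^2)+O(|x|^4)&&(|x|\to0),\label{eq:zero}\\
 u(r\theta)&=Ar^{2-N}+Br^{-N}(1-N\theta_N^2)+O(r^{-N-2})&&(r\to\infty).\label{eq:infinity}
\end{align}
Moreover, \(D^2u(0)=2B\operatorname{diag}(1,\dots,1,1-N)\), and \(\nabla u(x)=(2-N)A|x|^{-N}x+O(|x|^{-N-1})\) as \(|x|\to\infty\).
\end{theorem}

The proof in \cite{Le} establishes a compact embedding of the cone by cap and tail estimates, and proves invariance of the cone for \(L^2\) sources by difference quotients. It then derives the equation from a variational inequality, proves regularity, obtains exact decay from the heat semigroup, and removes the singularity at the origin. Two observations let us bypass these steps.

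First, we work on the compact sphere \(\Sph^N\), where zero and infinity are ordinary points. Translation along the cylinder is not an isometry of \(\Sph^N\), so we replace the axial order by monotonicity along a second rotation. This rotation does not preserve the weight, but the weight is monotone along it, and that suffices. Both orders are then preserved by one formula for the Green function, and together they imply the axial order.

Second, a function in our cone is constant and maximal on a great sphere of codimension two. The Newtonian potential of that sphere has only a logarithmic singularity. One application of the Green operator therefore turns the integral constraint into a uniform bound, for any exponent, and the minimization can be done in \(C^1\).

Several ingredients are borrowed. The plan of minimizing over an invariant cone and breaking symmetry in degree two is Le's, as is the use of a Killing field to express the angular order; see also \cite{BCNW,CM,GG}. The inequality in Lemma~\ref{lem:step} is the familiar monotonicity of nonlinear inverse iteration \cite{Er,HL}. The eigenfunction in Lemma~\ref{lem:variation} is known from \cite{FS,GGN}, and the deformation in Lemma~\ref{lem:family} imitates the explicit solutions found in \cite{GGN} for \(\alpha=2\) and even \(N\). We use no result of these papers in the proofs. Our cone is contained in Le's, and we do not claim that the two minimizers coincide. The other results of \cite{Le}, such as those on local branches and Hardy potentials, are not treated here.

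Section~\ref{sec:cone} introduces the cone and states the construction on the sphere. Sections~\ref{sec:green}--\ref{sec:variation} carry it out, and Section~\ref{sec:return} deduces the two theorems.

\section{A spherical equation and its monotonicity cone}\label{sec:cone}

From now on \(N\ge3\) and \(\alpha>2\) are fixed. Put \(q=(\alpha+2)/2\), so that \(q>2\) and \(mp=m+2q\). With \(J(x)=2/(1+|x|^2)\), inverse stereographic projection sends \(x=e^t\theta\) to
\[
 \xi=(Jx,\,1-J)=(\theta\sech t,\,\tanh t)\in\Sph^N .
\]
On \(\Sph^N\) we use the two functions
\begin{equation}\label{eq:coordinates}
 \sigma=(\xi_1^2+\dots+\xi_{N-1}^2)^{1/2}=\sech t\,\sin\vartheta,\qquad
 \rho=(\xi_1^2+\dots+\xi_N^2)^{1/2}=\sech t=|x|J.
\end{equation}
To a function \(v\) on \(\Sph^N\) we associate \(u=J^mv\) on \(\R^N\), whose cylindrical profile is \(w=\rho^mv\). Let
\[
 L=-\Delta_{\Sph^N}+m(m+1),\qquad P=-\partial_t^2-\Delta_{\Sph^{N-1}}+m^2 .
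\]
The volume element of \(\Sph^N\) is \(J^N\,dx\), and conformal covariance of the Laplacian (see \cite{LP}) reads
\begin{equation}\label{eq:conformal}
 -\Delta u=J^{m+2}Lv,\qquad Pw=\rho^{m+2}Lv .
\end{equation}
Since \(mp=m+2+\alpha\), equation \eqref{eq:henon} becomes \(Pw=w^p\) on the cylinder and
\begin{equation}\label{eq:sphere}
 Lv=\rho^\alpha v^p\qquad\hbox{on }\Sph^N .
\end{equation}

We need two standard facts about \(L^{-1}\). The first is Newton's formula, transported to the sphere by \(|\xi(x)-\xi(y)|^2=J(x)J(y)|x-y|^2\):
\begin{equation}\label{eq:green}
 L^{-1}f(\xi)=c_N\int_{\Sph^N}|\xi-\eta|^{2-N}f(\eta)\,d\eta,\qquad c_N>0,
\end{equation}
where \(|\xi-\eta|\) is the distance in \(\R^{N+1}\). The second is linear regularity \cite{GT}: \(L^{-1}\) is bounded from \(L^\infty\) to \(C^{1,1/2}\), and it maps \(C^1\) into \(C^2\).

A function on \(\Sph^N\) is invariant under \(G=O(N-1)\times O(1)\times O(1)\) exactly when it is a function of \((\sigma,\rho)\) on the triangle \(0\le\sigma\le\rho\le1\).

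\begin{definition}\label{def:cone}
Let \(\K\) be the set of nonnegative \(G\)-invariant functions \(v\in C^1(\Sph^N)\) that, as functions of \((\sigma,\rho)\), are nondecreasing in each variable.
\end{definition}

This cone contains the positive constants and is closed in \(C^1\). If \(v\in\K\), then \(\rho^\alpha v^p\in\K\). Any two points \((\sigma,\rho)\), \((\sigma',\rho')\) of the triangle with \(\sigma\le\sigma'\) and \(\rho\le\rho'\) are joined inside it through \((\sigma,\rho')\), so the value of \(v\in\K\) at the first is at most its value at the second. In particular, \(v\) equals its maximum at every point of
\[
 \Sigma=\{\sigma=\rho=1\}=\{\xi_N=\xi_{N+1}=0\}\cong\Sph^{N-2}.
\]

For \(j\in\{N-1,N\}\), consider the rotation field and the quarter sphere
\[
 Z_j=\xi_{j+1}\partial_{\xi_j}-\xi_j\partial_{\xi_{j+1}},\qquad
 \Omega_j=\{\xi\in\Sph^N:\xi_j>0,\ \xi_{j+1}>0\}.
\]
In \(\Omega_{N-1}\) the flow of \(Z_{N-1}\) increases \(\sigma\) and fixes \(\rho\). In \(\Omega_N\) the flow of \(Z_N\) increases \(\rho\) and fixes \(\sigma\). These orbits trace out all segments of the triangle parallel to the axes. Hence a nonnegative \(G\)-invariant \(C^1\) function \(v\) belongs to \(\K\) if and only if
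\begin{equation}\label{eq:orders}
 Z_jv\ge0\quad\hbox{in }\Omega_j\qquad(j=N-1,\,N).
\end{equation}

Finally, with integrals taken over \(\Sph^N\), set
\[
 \langle v,z\rangle=\int\bigl(\nabla v\cdot\nabla z+m(m+1)vz\bigr),\qquad
 \|v\|^2=\langle v,v\rangle,\qquad
 |v|_\alpha=\Bigl(\int\rho^\alpha|v|^{p+1}\Bigr)^{1/(p+1)},
\]
and let \(R(v)=\|v\|^2/|v|_\alpha^2\). Denote by \(v_0\) the lift of the radial solution, so that \(U_\alpha=J^mv_0\).

\begin{theorem}[Minimization on the sphere]\label{thm:sphere}
Let \(S=\inf\{R(v):0\ne v\in\K\}\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a strictly positive solution \(v\in\K\cap C^2(\Sph^N)\) of \eqref{eq:sphere} with \(R(v)=S\).
\item \(S<R(v_0)\).
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:minimum}, and part (ii) in Section~\ref{sec:variation}.

\section{Cone invariance and a uniform bound}\label{sec:green}

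Both lemmas of this section are read off from \eqref{eq:green}. The first also supplies the strict angular order.

\begin{lemma}[The inverse preserves the cone]\label{lem:invariance}
Let \(0\ne f\in\K\) and \(z=L^{-1}f\). Then \(z\in\K\cap C^2(\Sph^N)\) and \(z>0\). For each \(j\in\{N-1,N\}\), either \(Z_jz\equiv0\), or \(Z_jz\ge c\,\xi_j\xi_{j+1}\) in \(\Omega_j\) for some \(c>0\).
\end{lemma}

\begin{proof}
The function \(z\) is \(C^2\), and \eqref{eq:green} shows that it is positive. For \(g\in O(N+1)\),
\[
 z(g\xi)=c_N\int|\xi-\eta|^{2-N}f(g\eta)\,d\eta .
\]
Thus \(z\) is \(G\)-invariant, and differentiation in \(g\) gives \(Z_jz=L^{-1}(Z_jf)\). Since \(f\) is even in each coordinate, \(Z_jf\) is odd in \(\eta_j\) and in \(\eta_{j+1}\). Folding the integral onto \(\Omega_j\), we find for \(\xi\in\Omega_j\) that
\[
 Z_jz(\xi)=c_N\int_{\Omega_j}\bigl[D^{-m}-(D+D_1)^{-m}-(D+D_2)^{-m}+(D+D_1+D_2)^{-m}\bigr]Z_jf(\eta)\,d\eta,
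\]
where \(D=|\xi-\eta|^2\), \(D_1=4\xi_j\eta_j\), and \(D_2=4\xi_{j+1}\eta_{j+1}\). The sum \(D+D_1+D_2\) is the squared distance between two points of \(\Sph^N\), so it is at most \(4\). The bracket therefore equals
\[
 m(m+1)\int_0^{D_1}\!\!\int_0^{D_2}(D+r+s)^{-m-2}\,dr\,ds\ \ge\ m(m+1)4^{-m}\,\xi_j\xi_{j+1}\,\eta_j\eta_{j+1}.
\]
As \(Z_jf\ge0\) in \(\Omega_j\), the stated alternative follows, according to whether \(Z_jf\) vanishes identically or not. In both cases \(z\) satisfies \eqref{eq:orders}.
\end{proof}

Consequently the map
\[
 Tv=L^{-1}(\rho^\alpha v^p)
\]
sends \(\K\setminus\{0\}\) into itself. The next estimate is where the supercritical growth is overcome.

\begin{lemma}[A uniform bound in one step]\label{lem:bound}
There is \(C=C(N,\alpha)\) such that \(\|Tv\|_\infty\le C|v|_\alpha^p\) for all \(v\in\K\).
\end{lemma}

\begin{proof}
Let \(\varepsilon=1/(p+1)\). For \(\eta\in\Sph^N\setminus\Sigma\), let \(\eta_0\) be a nearest point of \(\Sigma\), and put \(d(\eta)=|\eta-\eta_0|\). Every \(\xi\in\Sigma\) satisfies \(|\xi-\eta|\ge d(\eta)\), and hence also \(|\xi-\eta|\ge\frac12|\xi-\eta_0|\). Since \(\Sigma\) is a sphere of dimension \(N-2\),
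\[
 \int_\Sigma|\xi-\eta|^{2-N}\,d\xi
 \le Cd(\eta)^{-\varepsilon}\int_\Sigma|\xi-\eta_0|^{2-N+\varepsilon}\,d\xi
 \le Cd(\eta)^{-\varepsilon}.
\]
Because \(Tv\in\K\), its maximum equals its average over \(\Sigma\). By \eqref{eq:green}, Fubini's theorem, and H\"older's inequality,
\[
 \|Tv\|_\infty=\frac1{|\Sigma|}\int_\Sigma Tv
 \le C\int_{\Sph^N}d^{-\varepsilon}\rho^\alpha v^p
 \le C\Bigl(\int_{\Sph^N}\frac1d\Bigr)^{1/(p+1)}|v|_\alpha^p .
\]
The last integral is finite because \(\Sigma\) has codimension two.
\end{proof}

\section{A minimizer exists and solves the equation}\label{sec:minimum}

Applying \(T\) and normalizing never increases the quotient, and it improves the regularity. This gives both compactness and the equation.

\begin{lemma}[The normalized step]\label{lem:step}
Let \(v\in\K\) with \(|v|_\alpha=1\), and put \(\widehat v=Tv/|Tv|_\alpha\in\K\). Then \(R(\widehat v)\le R(v)\), with equality only if \(v=R(v)\,Tv\). Moreover, for some \(C=C(N,\alpha)\),
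\begin{equation}\label{eq:smoothing}
 \|\widehat v\|_\infty\le CR(v),\qquad
 \|\widehat v\|_{C^{1,1/2}}\le CR(v)\|v\|_\infty^p .
\end{equation}
\end{lemma}

\begin{proof}
Let \(z=Tv\). Testing \(Lz=\rho^\alpha v^p\) with \(v\) and with \(z\), and using the Cauchy--Schwarz and H\"older inequalities, we get
\[
 1=\langle z,v\rangle\le\|z\|\,\|v\|,\qquad
 \|z\|^2=\int\rho^\alpha v^pz\le|z|_\alpha .
\]
Therefore
\begin{equation}\label{eq:chain}
 R(\widehat v)=\frac{\|z\|^2}{|z|_\alpha^2}\le\frac1{|z|_\alpha}\le\frac1{\|z\|^2}\le\|v\|^2=R(v).
\end{equation}
If the two ends agree, then equality holds in the Cauchy--Schwarz inequality. So \(z\) is a multiple of \(v\), and \(\langle z,v\rangle=1\) gives \(z=v/R(v)\). The chain \eqref{eq:chain} also shows that \(1/|z|_\alpha\le R(v)\). The two bounds in \eqref{eq:smoothing} now follow from Lemma~\ref{lem:bound} and from the boundedness of \(L^{-1}:L^\infty\to C^{1,1/2}\), respectively.
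\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}\textup{(i)}]
Take a minimizing sequence in \(\K\) with \(|v_n|_\alpha=1\), and apply the map \(v\mapsto\widehat v\) twice to each term. By Lemma~\ref{lem:step} the sequence remains normalized and minimizing. By \eqref{eq:smoothing} it is bounded in \(L^\infty\) after the first step, and in \(C^{1,1/2}\) after the second. By the Arzel\`a--Ascoli theorem, a subsequence converges in \(C^1\) to some \(v_*\in\K\) with \(|v_*|_\alpha=1\) and \(R(v_*)=S\). In particular \(S>0\).

Since \(S\le R(\widehat{v_*})\le R(v_*)=S\), the equality case of Lemma~\ref{lem:step} gives \(v_*=S\,Tv_*\). Thus \(v_*\) is positive and \(C^2\) by Lemma~\ref{lem:invariance}, and \(v=S^{1/(p-1)}v_*\) solves \eqref{eq:sphere}.
\end{proof}

\section{A degree-two deformation lowers the quotient}\label{sec:variation}

The cylindrical profile of \(U_\alpha\) is
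\[
 W(t)=c_\alpha(\cosh qt)^{-m/q},\qquad c_\alpha^{p-1}=m(m+q).
\]
Let \(Y=1-N\theta_N^2\). This is a spherical harmonic of degree two, so it has mean zero and \(-\Delta_{\Sph^{N-1}}Y=2NY\). We deform \(W\) to
\[
 w_s=c_\alpha(\cosh qt-sY)^{-m/q},\qquad v_s=\rho^{-m}w_s .
\]
At \(s=0\) this is the function \(v_0\) of Section~\ref{sec:cone}.

\begin{lemma}[The deformation stays in the cone]\label{lem:family}
Near \(s=0\), the map \(s\mapsto v_s\) is a smooth curve of strictly positive functions in \(C^2(\Sph^N)\). For \(0\le s\le1/(N-1)\) we have \(v_s\in\K\).
\end{lemma}

\begin{proof}
Put \(b=|\xi_{N+1}|=(1-\rho^2)^{1/2}\). Since \(\rho e^{\pm t}=1\pm\xi_{N+1}\), we can write \(v_s=c_\alpha(\Phi-s\Psi)^{-m/q}\) with
\[
 \Phi=\rho^q\cosh qt=\tfrac12\bigl[(1+b)^q+(1-b)^q\bigr],\qquad
 \Psi=\rho^qY=N\sigma^2\rho^{q-2}-(N-1)\rho^q .
\]
The formula for \(\Phi\) is unchanged if \(b\) is replaced by \(\xi_{N+1}\), and \(\Psi\) is homogeneous of degree \(q\) in \((\xi_1,\dots,\xi_N)\) and smooth for \(\rho>0\). As \(q>2\), both belong to \(C^2(\Sph^N)\). Since \(\Phi\ge1\), the first assertion follows.

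We have \(\partial_\sigma\Phi=0\) and \(\partial_\sigma\Psi\ge0\). For \(0<\rho<1\), the inequalities \((1+b)^{q-1}\ge1+b\), \((1-b)^{q-1}\le1-b\), and \(\rho^{q-1}\le\rho\) give
\[
 \partial_\rho\Phi=-\frac{q\rho}{2b}\bigl[(1+b)^{q-1}-(1-b)^{q-1}\bigr]\le-q\rho,\qquad
 \partial_\rho\Psi\ge-(N-1)q\rho .
\]
So for \(0\le s\le1/(N-1)\), the function \(\Phi-s\Psi\) is nonincreasing in \(\sigma\) and in \(\rho\). Its least value, taken on \(\Sigma\), is \(1-s>0\). Hence \(v_s\in\K\).
\end{proof}

\begin{lemma}[The second derivative is negative]\label{lem:variation}
At \(s=0\), the function \(s\mapsto R(v_s)\) has zero first derivative and strictly negative second derivative.
\end{lemma}

\begin{proof}
For \(k>0\), the function \(\phi_k=(\cosh qt)^{-k/q}\) satisfies
\[
 -\phi_k''+k^2\phi_k=k(k+q)\sech^2(qt)\,\phi_k .
\]
The case \(k=m\) confirms that \(PW=W^p\), so \(v_0\) solves \eqref{eq:sphere}. Since \(pW^{p-1}=(m+q)(m+2q)\sech^2(qt)\) and \(m^2+2N=(m+2)^2\), the case \(k=m+q\) gives
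\[
 (P-pW^{p-1})(\phi_{m+q}Y)=\Lambda\,\phi_{m+q}Y,\qquad \Lambda=(m+2)^2-(m+q)^2<0 .
\]
Let \(\psi=\partial_sv_s|_{s=0}\). Then \(\rho^m\psi\) is a positive multiple of \(\phi_{m+q}Y\), and \eqref{eq:conformal} turns the last identity into
\[
 L\psi-p\rho^\alpha v_0^{p-1}\psi=\Lambda\rho^{-2}\psi\qquad(\rho>0).
\]

The quotient \(R\) is smooth on the open set of strictly positive \(C^1\) functions, and the solution \(v_0\) is a critical point. So the first derivative of \(R(v_s)\) at zero vanishes, and the second is \(R''(v_0)[\psi,\psi]\). We have \(\|v_0\|^2=|v_0|_\alpha^{p+1}\), and \(\langle v_0,\psi\rangle=\int\rho^\alpha v_0^p\psi=0\) because \(Y\) has mean zero. Expanding the quotient therefore gives
\[
 R''(v_0)[\psi,\psi]
 =\frac2{|v_0|_\alpha^2}\Bigl(\|\psi\|^2-p\int\rho^\alpha v_0^{p-1}\psi^2\Bigr)
 =\frac{2\Lambda}{|v_0|_\alpha^2}\int\rho^{-2}\psi^2<0 .\qedhere
\]
\end{proof}

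\begin{proof}[Proof of Theorem~\ref{thm:sphere}\textup{(ii)}]
By the two lemmas, \(S\le R(v_s)<R(v_0)\) for small \(s>0\).
\end{proof}

\section{Return to Euclidean space}\label{sec:return}

Let \(v\) be the solution in Theorem~\ref{thm:sphere}, and put \(u=J^mv\) and \(w=\rho^mv\). Because \(v\) is regular and positive at both poles, the behavior of \(u\) at zero and infinity is already known.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:conformal}, \(u\in C^2(\R^N)\) is a positive solution of \eqref{eq:henon}. The \(G\)-invariance of \(v\) gives (i), since the Kelvin transform corresponds to \(\xi_{N+1}\mapsto-\xi_{N+1}\). Continuity of \(v\) at the poles gives (iii), with \(A=2^mv(\pm e_{N+1})\).

Since \(v\in C^1(\Sph^N)\), we have \(u=O(|x|^{2-N})\) and \(\nabla u=O(|x|^{1-N})\) at infinity. Hence \(u\in D^{1,2}(\R^N)\), and integration by parts on large balls gives (iv). Next, \(m(p+1)=N+\alpha\), and \(\|v\|^2=|v|_\alpha^{p+1}\) by \eqref{eq:sphere}. Thus
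\[
 \int_{\R^N}|x|^\alpha u^{p+1}\,dx=|v|_\alpha^{p+1}=R(v)^{(p+1)/(p-1)}.
\]
The same identities hold for \(U_\alpha\) and \(v_0\). By (iv) and Theorem~\ref{thm:sphere}(ii),
\begin{equation}\label{eq:gap}
 \mathcal E_\alpha(u)=\frac{p-1}{2(p+1)}S^{(p+1)/(p-1)}
 <\frac{p-1}{2(p+1)}R(v_0)^{(p+1)/(p-1)}=\mathcal E_\alpha(U_\alpha).
\end{equation}

A positive radial \(C^2\) solution \(U\) of \eqref{eq:henon} satisfies
\[
 U(r)=U(0)-\frac1{N-2}\int_0^r\bigl(1-(\tau/r)^{N-2}\bigr)\tau^{1+\alpha}U(\tau)^p\,d\tau .
\]
By Gronwall's inequality it is determined by \(U(0)\). It is therefore a dilate of \(U_\alpha\) and has the same energy. So \eqref{eq:gap} shows that \(u\) is not radial.

It remains to prove (ii). By \eqref{eq:coordinates}, both \(\sigma\) and \(\rho\) are nonincreasing in \(t>0\) for fixed \(\theta\), and hence so is \(v\). Therefore
\[
 w_t\le-m\,w\tanh t<0\qquad(t>0).
\]
For \(0<\vartheta<\pi/2\), the point \((0,\dots,0,\rho\sin\vartheta,\rho\cos\vartheta,\tanh t)\) lies in \(\Omega_{N-1}\), and there \(w_\vartheta=\rho^mZ_{N-1}v\). As \(u\) is not radial, \(Z_{N-1}v\not\equiv0\). Lemma~\ref{lem:invariance}, applied to \(v=L^{-1}(\rho^\alpha v^p)\), gives \(c>0\) such that
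\begin{equation}\label{eq:angular}
 w_\vartheta\ge c\,\rho^{m+2}\sin\vartheta\cos\vartheta>0\qquad(t\in\R,\ 0<\vartheta<\pi/2).\qedhere
\end{equation}
\end{proof}

The expansions now come from Taylor's formula, with the sign of \(B\) supplied by \eqref{eq:angular}.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
The energy inequality is \eqref{eq:gap}. Since \(\alpha>2\), the weight \(|x|^\alpha\) belongs to \(C^{2,\gamma}_{\rm loc}\) for some \(\gamma>0\), and Schauder's theorem gives \(u\in C^4(\R^N)\). As \(u\) is even, its Taylor polynomial at zero has no terms of odd degree. The quadratic term is \(O(N-1)\times O(1)\)-invariant, and it is harmonic because \(\Delta u(0)=0\). This proves \eqref{eq:zero} and the Hessian formula for some real \(B\). Integrating \eqref{eq:angular} over \(0<\vartheta<\pi/2\) and using \(\rho=rJ\), where \(r=|x|\), we obtain
\[
 NBr^2+O(r^4)=u(re_1)-u(re_N)\ge\tfrac c2\,r^2J^{m+2}\qquad(r\to0).
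\]
Hence \(B>0\). The Kelvin identity turns \eqref{eq:zero} into \eqref{eq:infinity}. Differentiating that identity, and using \(u(y)-A=O(|y|^2)\) and \(\nabla u(y)=O(|y|)\) at \(y=x/|x|^2\), gives the expansion of \(\nabla u\).
\end{proof}

\end{document}
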